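\documentclass[a4paper,10pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{enumitem}
\usepackage{hyperref}

\def\rmd{\,\mathrm{d}}
\def\R{\mathbb{R}}
\def\eps{\varepsilon}
\providecommand{\abs}[1]{\left\lvert#1\right\rvert}
\providecommand{\norm}[1]{\left\lVert#1\right\rVert}
\providecommand{\set}[1]{\left\{#1\right\}}
\DeclareMathOperator{\divergence}{div}
\DeclareMathOperator{\loc}{loc}
\DeclareMathOperator{\support}{supp}
\DeclareMathOperator{\tr}{tr}

\newtheorem{definition}{Definition}[section]
\newtheorem{lemma}[definition]{Lemma}
\newtheorem{theorem}[definition]{Theorem}
\newtheorem{proposition}[definition]{Proposition}

\title{A short proof of well-posedness for the transport equation with a singular set}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Miot and Sharples showed that the transport equation and its flow are well posed for
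vector fields that are $BV$ away from a small compact subset $S$ of space-time, and that
almost every trajectory misses $S$. We give a short, self-contained proof.

One elementary inequality, for the oscillation of a function along trajectories, is used
twice. Applied to a logarithmic cut-off it gives avoidance. Applied to the cut-off times a
mollified solution it gives well-posedness of both equations. We use neither
renormalization nor the superposition principle, and we do not assume Ambrosio's $BV$
theorem.

We also show by example that the original existence statement needs a restriction when the
initial data are unbounded, and we give the exact condition.
\end{abstract}

\section{Introduction}

This note concerns the transport equation
\begin{equation}\label{TE}\tag{TE}
\partial_t u+b\cdot\nabla u=0\quad\text{on }(0,T)\times\R^n,\qquad u(0,\cdot)=u_0,
\end{equation}
for a rough vector field $b$ on $Q:=[0,T]\times\R^n$. We write $\mu_n$ for Lebesgue
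measure and
\[
Dw:=\partial_t w+b\cdot\nabla w .
\]

\begin{definition}
Let $u_0\in L^\infty_{\loc}(\R^n)$. A \emph{weak solution} of \eqref{TE} is a locally
bounded function $u$ on $[0,T)\times\R^n$ such that, for every
$\phi\in C_c^\infty([0,T)\times\R^n)$,
\begin{equation}\label{weak}
\int_{\R^n}u_0\,\phi(0,\cdot)\rmd x+\iint_Q u\,(D\phi+\phi\divergence b)\rmd x\rmd t=0 .
\end{equation}
\end{definition}

Local boundedness is understood up to $t=0$, so that the integral is defined. The
characteristics of \eqref{TE} solve
\begin{equation}\label{ODE}\tag{ODE}
\dot\xi(t)=b(t,\xi(t)),\qquad \xi(s)=x .
\end{equation}

\begin{definition}
A \emph{regular Lagrangian flow} of $b$ from time $s\in[0,T]$ is a measurable map
$X\colon Q\to\R^n$ such that $X(\cdot,x)$ is an absolutely continuous solution of
\eqref{ODE} for almost every $x$ and, for some constant $L$,
\begin{equation}\label{compress}
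\mu_n\bigl(X(t,\cdot)^{-1}(E)\bigr)\le L\,\mu_n(E)
\qquad\text{for all $t\in[0,T]$ and all Borel sets $E$.}
\end{equation}
\end{definition}

Well-posedness of both problems is due to DiPerna \& Lions \cite{DL} for Sobolev fields
and to Ambrosio \cite{A04} for $BV$ fields. Depauw \cite{Depauw} showed that it can fail
when the $BV$ bound degenerates at a single time. Miot \& Sharples
\cite[Theorem 1.3]{MS} proved that the bound may nevertheless degenerate on a sufficiently
small set $S$. Our purpose is to give a simpler proof of their theorem. Let $d_S(t,x)$ be
the Euclidean distance from $(t,x)$ to $S$.

\begin{theorem}\label{main}
Let $S\subset Q$ be compact, and assume that
\begin{enumerate}[label=\textup{\roman*)}]
\item $b\in L^1_{\loc}((0,T)\times\R^n)$;\label{h1}
\item $\divergence b\in L^1(0,T;L^\infty(\R^n))$;\label{h2}
\item $b/(1+\abs{x})\in L^1(Q)+L^1(0,T;L^\infty(\R^n))$;\label{h3}
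\item $b$ is of class $L^1_tBV_x$ on every $\Omega\subset\subset Q\setminus S$;\label{h4}
\item $b\cdot\nabla d_S\in L^p(0,T;L^q_{\loc}(\R^n))$ and
$d_S^{-1}\in L^{p^*}(0,T;L^{q^*}_{\loc}(\R^n))$ for some $1\le p,q\le\infty$ with
conjugate exponents $p^*,q^*$.\label{h5}
\end{enumerate}
Then the following hold.
\begin{enumerate}[label=\textup{(\alph*)}]
\item For every $u_0\in L^\infty_{\loc}(\R^n)$ there is at most one weak solution of
\eqref{TE}. For bounded $u_0$ there is exactly one.\label{ca}
\item From each time $s$ there is a regular Lagrangian flow $X(\cdot,s,\cdot)$ of $b$,
unique up to a null set of initial points.\label{cb}
\item For almost every $x$ we have $(t,X(t,s,x))\notin S$ for all $t\in[0,T]$.\label{cc}
\item For $u_0\in L^\infty_{\loc}(\R^n)$ put $U(t,x):=u_0(X(0,t,x))$. Then $\beta(U)$ is
the weak solution with data $\beta(u_0)$ for every bounded continuous $\beta$. A weak
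solution with data $u_0$ exists if and only if $U$ is locally bounded, and it then equals
$U$. This is the case for every $u_0$ if
$b/(1+\abs{x})\in L^1(0,T;L^\infty(\set{\abs{x}>R}))$ for some $R$.\label{cd}
\end{enumerate}
\end{theorem}

The hypotheses are those of \cite{MS}, and all the conclusions of \cite{MS} are included,
with one necessary correction. As printed there, the theorem asserts that a locally bounded
solution exists for every $u_0\in L^\infty_{\loc}$, although its proof works with bounded
solutions. For unbounded data this assertion is false, as we show in Section
\ref{sec:unbounded}. Part \ref{cd} says exactly when it holds.

\subsection{Existence and Uniqueness}

The proof in \cite{MS}, which is the only one we know of, has four stages. Ambrosio's
theorem, applied after extending $b$ to negative times, gives the renormalization property
away from $S$. A cut-off argument carries this property across $S$. The Gronwall argument
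of \cite{DL} then gives uniqueness for \eqref{TE}. Finally the flow is supplied by the
general theory of \cite{DL,A04}, which in Ambrosio's form rests on the superposition
principle. Only the second stage is proved in \cite{MS}; the others are quoted.

We replace all four stages by the method of characteristics. We show directly that every
weak solution is asymptotically constant along every approximation of the flow
(Proposition \ref{prop}). Fixing the approximation, we see that the solution is unique.
Fixing the solution, we see that the approximations converge and that the flow is unique.
The prerequisites are the classical flow of a smooth field and basic real analysis.

Several ingredients are borrowed. Commutators, and the recovery of the flow from solutions
of \eqref{TE}, come from \cite{DL}. Mollifiers adapted to the field were used by Bouchut
\cite{Bouchut} and Ambrosio \cite{A04}, and position-dependent ones by Lerner
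\cite{Lerner} and Hauray \& Le Bris \cite{HLB}. Averaging the kernel along a linear flow
is Alberti's idea (see \cite{AC,DeL}); Huysmans \& Said \cite{HS} use it with a variable
trace-free matrix. Lemma \ref{lem:reg} is a variant of these arguments in which
$\divergence b$ stays inside the commutator, so that $\nabla b$ need not be split into
absolutely continuous and singular parts. Bouchut \& Crippa \cite{BC} showed that
approximation properties of this kind are equivalent to forward and backward uniqueness.
Other direct treatments of the flow are those of Crippa \& De Lellis \cite{CDL}, for
$W^{1,p}$ fields with $p>1$, and of \cite{HLB}, for uniqueness with $BV$ fields.

\subsection{Avoidance}

In \cite{MS} avoidance is a separate theorem, proved once the flow has been constructed.
Following Aizenman \cite{Aiz} and Robinson \& Sharples \cite{RS}, it estimates $\log d_S$
along trajectories up to a stopping time, and it calls on the chain rules of Marcus \&
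Mizel and of Serrin \& Varberg.

We keep the logarithm but use it at the start, and we add to it the function
$\log(1+\abs{x})$ that underlies the growth condition of \cite{DL}. Thus $S$ and infinity
are treated together as the boundary of the region where $b$ is regular, a point of view
found in Ambrosio, Colombo \& Figalli \cite{ACF}. The resulting estimate \eqref{confine}
is avoidance, and it is also what localises the uniqueness proof. It is stable under
mollification, so no chain rule along rough curves is needed.

\section{Proofs of the main results}

Compact subsets of $Q$ may meet $t=0$ and $t=T$. By \ref{h2} and \ref{h3}, both $b$ and
$\divergence b$ lie in $L^1_{\loc}(Q)$. We write $\norm{\cdot}_1$ for the $L^1$ norm of a
function over its domain, and $B$ for an arbitrary ball in $\R^n$.

\subsection{An estimate along trajectories}\label{sec:traj}

\begin{definition}
An \emph{approximate flow} from time $s$ is a sequence $(X_k)$ of regular Lagrangian flows
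from time $s$, with a common constant $L$, of fields $b_k$ that converge to $b$ in
$L^1_{\loc}(Q)$.
\end{definition}

We need two examples. The first is the constant sequence given by a regular Lagrangian flow
of $b$. For the second, let $b_k$ be the mollification of $b$ in $x$ at scale $1/k$. By
\ref{h3} we have $b_k/(1+\abs{x})\in L^1(0,T;L^\infty)$, and the spatial derivatives of
$b_k$ lie in $L^1(0,T;L^\infty_{\loc})$. So $b_k$ has a global classical flow
$Y_k(t,s,x)$. By Liouville's formula it satisfies \eqref{compress} with
$L=\exp\norm{\divergence b}_{L^1(0,T;L^\infty)}$.

\begin{lemma}\label{lem:osc}
Let $w\in C_c(Q)$ have weak derivatives $\partial_tw\in L^1$ and $\nabla w\in L^\infty$.
Suppose that $\abs{Dw}\le g(t,x)+h(t)$ almost everywhere. Then every approximate flow from
time $s$ satisfies
\[
\limsup_{k\to\infty}\int_B\sup_{t}\abs{w(t,X_k(t,x))-w(s,x)}\rmd x
\le L\norm{g}_1+\mu_n(B)\norm{h}_1 .
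\]
\end{lemma}

\begin{proof}
If $w$ is smooth, its derivative along a trajectory of $X_k$ is
$Dw+(b_k-b)\cdot\nabla w$. Integrating in $t$ and $x$ and using \eqref{compress}, we obtain
the stated bound up to the error $L\norm{(b_k-b)\cdot\nabla w}_1$, which tends to zero.

In general, extend $w$ to be constant in time outside $[0,T]$ and mollify it. The
mollifications $w_j$ have supports in a fixed compact subset of $Q$. Moreover $w_j\to w$
uniformly, $\partial_tw_j\to\partial_tw$ in $L^1$, and $\nabla w_j\to\nabla w$ boundedly
almost everywhere. Hence $Dw_j\to Dw$ in $L^1(Q)$. Apply the smooth case to $w_j$, with
$g+\abs{Dw_j-Dw}$ in place of $g$, and let $j\to\infty$.
\end{proof}

\subsection{Avoidance of Singularities}\label{sec:avoid}

Hypothesis \ref{h5} is used only in the following lemma.

\begin{lemma}\label{lem:cut}
There are Lipschitz functions $\chi_N\colon Q\to[0,1]$, with compact support in
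$\set{\abs{x}\le e^N}\setminus S$, and fixed $g\in L^1(Q)$, $h\in L^1(0,T)$ such that
\[
\abs{D\chi_N}\le\frac{g+h}{N},\qquad\text{and}\qquad
\chi_N(s,\cdot)\to1\ \text{ a.e. for every }s\in[0,T].
\]
\end{lemma}

\begin{proof}
Put
\[
\Phi:=\log(1+\abs{x})+\log^+(1/d_S),\qquad \chi_N:=(1-\Phi/N)^+,
\]
with $\Phi=\infty$ on $S$. Off $S$ the function $\Phi$ is locally Lipschitz and, as
$\abs{\partial_td_S}\le1$,
\[
\abs{D\Phi}\le\frac{\abs{b}}{1+\abs{x}}
+\frac{1+\abs{b\cdot\nabla d_S}}{d_S}\,\mathbf 1_{\set{d_S<1}} .
\]
The last term is integrable by \ref{h5} and H\"older's inequality, so by \ref{h3} the sum
is at most some $g+h$. Clearly $\chi_N\to1$ off $S$. If $(s,x)\in S$ then
$d_S(t,x)\le\abs{t-s}$, so $\int_0^Td_S(t,x)^{-1}\rmd t=\infty$. Since
$d_S^{-1}\in L^1_{\loc}(Q)$, this happens only for a null set of $x$.
\end{proof}

Set $C_B:=L\norm{g}_1+\mu_n(B)\norm{h}_1$. Lemma \ref{lem:osc} with $w=\chi_N$ gives, for
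every approximate flow,
\begin{equation}\label{confine}
\limsup_{k\to\infty}\int_B\sup_t\bigl(1-\chi_N(t,X_k(t,x))\bigr)\rmd x\le\omega_N,
\end{equation}
where $\omega_N:=C_B/N+\int_B(1-\chi_N(s,x))\rmd x\to0$ as $N\to\infty$.

\begin{proof}[Proof of Theorem \ref{main}\,\ref{cc}]
Let $X$ be any regular Lagrangian flow of $b$ and take $X_k=X$. The integrand in
\eqref{confine} equals $1$ whenever the trajectory from $x$ meets $S$. So these points
$x\in B$ have measure at most $\omega_N$ for every $N$.
\end{proof}

\subsection{Existence and Uniqueness of Solutions}

By a \emph{solution} we mean a locally bounded function $u$ on $Q$ such that
\begin{equation}\label{W}
\int_{\R^n}(u\phi)(t,x)\rmd x-\int_{\R^n}(u\phi)(s,x)\rmd x
=\int_s^t\!\!\int_{\R^n}u\,(D\phi+\phi\divergence b)\rmd x\rmd\tau
\end{equation}
for all $s,t\in[0,T]$ and $\phi\in C_c^\infty(Q)$. A solution is a weak solution with data
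$u(0,\cdot)$. Conversely, a weak solution in $L^\infty_{\loc}(Q)$ satisfies \eqref{W}, with
$u(0,\cdot)=u_0$, after the usual modification on a null set of times that makes it
weakly-$*$ continuous. A weak solution that is not locally bounded up to $t=T$ is treated
on each $[0,T']$ with $T'<T$, using the same cut-offs.

Hypothesis \ref{h4} is used only in the next lemma.

\begin{lemma}\label{lem:reg}
Let $u$ be a solution, let $\chi=\chi_N$ and let $\delta>0$. There are functions
$u_\eps\in C(Q)$, with $\partial_tu_\eps\in L^1_{\loc}(Q)$ and
$\nabla u_\eps\in L^\infty_{\loc}(Q)$, such that
\[
u_\eps(t,\cdot)\to u(t,\cdot)\ \text{ a.e. for every }t,\qquad
\limsup_{\eps\to0}\norm{\chi\,Du_\eps}_1\le\delta .
\]
\end{lemma}

\begin{proof}
Take a relatively open $\Omega$ with
$\support\chi\subset\Omega\subset\subset Q\setminus S$. By \ref{h4} we have
$\partial_jb_i=M_{ij}\,\nu$ on $\Omega$, where $\nu$ is a finite positive measure and the
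matrix $M(t,x)$ has Euclidean norm $1$.

\emph{The kernel.} Fix a smooth probability density $\eta$ supported in the unit ball. For
a matrix $A$, the probability densities
$\eta^A_\sigma(z):=e^{-\sigma\tr A}\eta(e^{-\sigma A}z)$ satisfy
$\partial_\sigma\eta^A_\sigma=-\divergence_z(\eta^A_\sigma Az)$. Given $\ell>0$ and a smooth
matrix field $A(t,x)$ with $\abs{A}\le1$, put
\[
\rho(t,x,z):=\frac1\ell\int_0^\ell\eta_\sigma^{A(t,x)}(z)\rmd\sigma .
\]
Then $\rho$ is smooth, vanishes for $\abs{z}>e^\ell$, has $\int\rho\rmd z=1$, and satisfies
$\divergence_z(\rho Az)=(\eta-\eta^A_\ell)/\ell$. Hence
\[
\int\abs{\divergence_z(\rho Mz)}\rmd z\le\frac2\ell+C_\ell\abs{M-A},
\]
with $C_\ell$ independent of $A$. Choosing first $\ell$ large and then $A$ close to $M$ in
$L^1(\nu)$, we arrange that
\begin{equation}\label{small}
\norm{u}_{L^\infty(\Omega)}\int_\Omega\int\abs{\divergence_z(\rho Mz)}\rmd z\rmd\nu\le\delta .
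\end{equation}

\emph{The commutator.} Define
\[
u_\eps(t,x):=\int u(t,x+\eps z)\,\rho(t,x,z)\rmd z
=\int u(t,y)\,\eps^{-n}\rho\Bigl(t,x,\frac{y-x}{\eps}\Bigr)\rmd y .
\]
This converges to $u(t,x)$ at each Lebesgue point of $u(t,\cdot)$. Differentiate the last
expression in $x$ under the integral sign, and in $t$ by \eqref{W}. This gives the stated
regularity and the identity
\begin{equation}\label{comm}
Du_\eps(t,x)=\int u(t,x+\eps z)\,\bigl(D\rho+R_\eps+F_\eps\bigr)\rmd z,
\end{equation}
where $D\rho$ is taken at fixed $z$ and, after adding and subtracting an average of
$\divergence b$,
\begin{align*}
R_\eps&:=\rho\,\divergence b(t,x+\eps z)-\rho\int_0^1\divergence b(t,x+r\eps z)\rmd r,\\
F_\eps&:=\nabla_z\rho\cdot\frac{b(t,x+\eps z)-b(t,x)}{\eps}
+\rho\int_0^1\divergence b(t,x+r\eps z)\rmd r .
\end{align*}
The contribution of $D\rho$ to \eqref{comm} is locally dominated by $C(1+\abs{b})$ and
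converges almost everywhere to $u\int D\rho\rmd z=0$, so it tends to zero in
$L^1_{\loc}(Q)$. So does the contribution of $R_\eps$, by continuity of translations in
$L^1$.

It remains to estimate $F_\eps$. Let $\Lambda:=\nabla_z\rho\otimes z+\rho I$, so that
$\Lambda:M=\divergence_z(\rho Mz)$. A difference quotient is the average of translates of
the distributional derivative. Thus for small $\eps$, fixed $z$ and
$\psi\in C_c((0,T)\times\R^n)$,
\[
\iint_Q\psi\chi F_\eps\rmd x\rmd t
=\int_0^1\!\!\int_\Omega(\psi\chi\Lambda)(t,x-r\eps z,z):M(t,x)\rmd\nu(t,x)\rmd r .
\]
Take the supremum over $\abs{\psi}\le1$. As $\chi\Lambda$ is Lipschitz and $0\le\chi\le1$,
\[
\iint_Q\chi\abs{F_\eps}\rmd x\rmd t\le\int_\Omega\abs{\divergence_z(\rho Mz)}\rmd\nu+O(\eps),
\]
uniformly for $\abs{z}\le e^\ell$. Integrate in $z$ and use \eqref{small}.
\end{proof}

\begin{proposition}\label{prop}
Let $u$ be a solution and $(X_k)$ an approximate flow from time $s$. Then for every
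$t\in[0,T]$,
\[
u(t,X_k(t,\cdot))\to u(s,\cdot)\qquad\text{locally in measure.}
\]
\end{proposition}

\begin{proof}
Fix $N$ and take $u_\eps$ from Lemma \ref{lem:reg} with $\delta=1/N$. Put $v:=\tanh u$ and
$w_\eps:=\chi_N\tanh u_\eps$. Since $\abs{Dw_\eps}\le(g+h)/N+\chi_N\abs{Du_\eps}$, Lemma
\ref{lem:osc} gives
\[
\limsup_{k\to\infty}\int_B\abs{w_\eps(t,X_k(t,x))-w_\eps(s,x)}\rmd x
\le\frac{C_B}N+L\norm{\chi_NDu_\eps}_1 .
\]
Also $\abs{v-w_\eps}\le(1-\chi_N)+\abs{\chi_Nv-w_\eps}$. So for $\tau\in\set{s,t}$, by
\eqref{confine} and \eqref{compress},
\[
\limsup_{k\to\infty}\int_B\abs{v-w_\eps}(\tau,X_k(\tau,x))\rmd x
\le\omega_N+L\norm{(\chi_Nv-w_\eps)(\tau,\cdot)}_1 ,
\]
and the last norm tends to zero with $\eps$. Adding these bounds and letting $\eps\to0$,
\[
\limsup_{k\to\infty}\int_B\abs{v(t,X_k(t,x))-v(s,x)}\rmd x\le\frac{C_B+L}N+2\omega_N .
\]
Let $N\to\infty$ and apply the inverse of $\tanh$.
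\end{proof}

\begin{proof}[Proof of Theorem \ref{main}\,\ref{ca}]
Let $u$ be a solution with data $u_0$. Apply Proposition \ref{prop} to the mollified flows
from time $t$, evaluated at time $0$. It gives $u(t,\cdot)=\lim_ku_0(Y_k(0,t,\cdot))$, so
$u$ is determined by $u_0$.

For existence, we may prescribe a bounded value $f$ at any time $t_0$. By a change of
variables, $u_k(t,x):=f(Y_k(t_0,t,x))$ satisfies \eqref{W} for the field $b_k$. Pass to a
subsequence converging weakly-$*$ in $L^\infty(Q)$. Since $b_k\to b$ and
$\divergence b_k\to\divergence b$ in $L^1_{\loc}(Q)$, the right side of \eqref{W}
converges. Taking $s=t_0$, we see that $u_k(t,\cdot)$ converges weakly-$*$ for every $t$.
The limit is a bounded solution with $u(t_0,\cdot)=f$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}\,\ref{cb}]
Fix $s$. Given $t$ and a bounded continuous $f$, apply Proposition \ref{prop} to a solution
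with $u(t,\cdot)=f$. For every approximate flow from time $s$ we find that
\begin{equation}\label{conv}
f(X_k(t,\cdot))\ \text{ converges in $L^1(B)$ to a limit independent of $(X_k)$.}
\end{equation}
Uniqueness follows: take constant sequences, $f(x)=\tanh x_i$ and rational $t$, and use the
continuity of trajectories.

For existence let $X_k:=Y_k(\cdot,s,\cdot)$. Fix $N$, put
$Q_N:=[0,T]\times\set{\abs{x}\le e^N}$, and let $G_k$ be the set of $x\in B$ whose
trajectory under $X_k$ stays in $Q_N$. By \eqref{confine},
$\limsup_k\mu_n(B\setminus G_k)\le\omega_N$. For $c\in C_c(Q;\R^n)$, \eqref{compress} gives
\begin{equation}\label{velocity}
\int_{G_k}\int_0^T\bigl|\dot X_k-c(t,X_k)\bigr|\rmd t\rmd x\le L\norm{b_k-c}_{L^1(Q_N)} .
\end{equation}
By \eqref{conv} and dominated convergence, $c(t,X_k)$ is Cauchy in $L^1((0,T)\times B)$.
Therefore
\[
\limsup_{j,k\to\infty}\int_{G_j\cap G_k}\int_0^T\bigl|\dot X_j-\dot X_k\bigr|\rmd t\rmd x
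\le 2L\inf_c\norm{b-c}_{L^1(Q_N)}=0 .
\]
As $N$ and $B$ are arbitrary, the maps $x\mapsto X_k(\cdot,x)\in W^{1,1}(0,T;\R^n)$ are
locally Cauchy in measure. Along a subsequence they converge for almost every $x$ in
$W^{1,1}$, and hence uniformly, to a curve $X(\cdot,x)$ with $X(s,x)=x$.

Fatou's lemma gives \eqref{compress} for $X$ and open sets $E$, and so for Borel sets. Let
$G$ be the set of $x\in B$ with $\max_t\abs{X(t,x)}<e^N$. Almost every $x\in G$ lies in
$G_k$ for all large $k$. So Fatou's lemma in \eqref{velocity}, followed by
\eqref{compress}, yields
\[
\int_G\int_0^T\bigl|\dot X-b(t,X)\bigr|\rmd t\rmd x\le2L\inf_c\norm{b-c}_{L^1(Q_N)}=0 .
\]
Letting $N\to\infty$, we conclude that $X$ is a regular Lagrangian flow of $b$.
\end{proof}

Remarks:
\begin{itemize}
\item The last proof applies to any approximate flow. So it also gives stability of the
flow, without assuming \ref{h4} or \ref{h5} for the fields $b_k$.
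\item If one quotes the same general theory as \cite{MS}, then Sections \ref{sec:traj} and
\ref{sec:avoid} suffice. Indeed, Ambrosio's theorem gives \eqref{weak} for $\beta(u)$,
$\beta\in C^1$, with the test function $\chi_N\phi$. The term containing $D\chi_N$ is
$O(1/N)$, so $u$ is renormalized.
\end{itemize}

\subsection{Unbounded initial data}\label{sec:unbounded}

\begin{proof}[Proof of Theorem \ref{main}\,\ref{cd}]
Proposition \ref{prop}, applied to the flow from time $t$, shows that any weak solution
with data $u_0$ satisfies $u(t,\cdot)=U(t,\cdot)$ almost everywhere. In particular, the
solution with bounded data $\beta(u_0)$, which exists by \ref{ca}, is $\beta(U)$. Taking
$\beta=\tanh$ shows that $U$ has a jointly measurable version. If $U$ is locally bounded,
then for a given test function we obtain \eqref{weak} for $U$ by taking $\beta$ equal to
the identity on a large interval.

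Finally, suppose that $\abs{b}\le m(t)(1+\abs{x})$ for $\abs{x}>R$, with $m\in L^1(0,T)$.
Differentiating $\log(1+\max(R,\abs{X}))$ along trajectories gives
$1+\abs{X(0,t,x)}\le(1+\max(R,\abs{x}))\,e^{\norm{m}_1}$. Hence $U$ is locally bounded.
\end{proof}

Hypotheses \ref{h1}--\ref{h5} alone do not give existence for all locally bounded data.
Write $x=(x_1,x')\in\R\times\R^2$ and take
\[
b(x)=\bigl(\abs{x'}^{-1/2},0,0\bigr),\qquad S=\set{(0,0)},\qquad u_0(x)=x_1 .
\]
This field is divergence free and lies in $W^{1,1}_{\loc}\cap L^2_{\loc}(\R^3)$. We have
$\abs{b}\le1+\abs{x}$ outside the set $\{\abs{x'}<1,\ \abs{x_1}<\abs{x'}^{-1/2}\}$, and the
integral of $\abs{b}$ over this set is $4\pi$. So \ref{h1}--\ref{h4} hold, and \ref{h5}
holds with $p=q=2$. Test \eqref{weak} with $\theta(t)\psi(x-tb(x))$, where
$\theta\in C_c^\infty([0,T))$ and $\psi\in C_c^\infty(\set{x'\ne0})$. It follows that any
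weak solution must equal
\[
x_1-t\abs{x'}^{-1/2},
\]
which is not locally bounded even on $(0,T)\times\R^3$.

\subsection{Application to the vortex-wave system}

Let $n=2$, let $S$ be the graph of a Lipschitz curve $\gamma\colon[0,T]\to\R^2$, and let
\[
b(t,x)=a(t,x)+\frac{(x-\gamma(t))^\perp}{\abs{x-\gamma(t)}^2},
\]
where $a\in L^1(0,T;BV_{\loc}(\R^2))$ is bounded and satisfies \ref{h2}. Then
\ref{h1}--\ref{h4} hold. As noted in \cite{MS}, hypothesis \ref{h5} is awkward here because
$d_S$ is not explicit. Our proof needs only the conclusion of Lemma \ref{lem:cut}, so in
$\Phi$ we may replace $d_S$ by $d:=\abs{x-\gamma(t)}$, the distance used by Lacave \& Miot
\cite{LM} and Crippa et al.\ \cite{CLMN}. Indeed $\abs{Dd}\le\abs{a}+\abs{\dot\gamma}$ is
bounded, $1/d$ is locally integrable, and each time section of $S$ is a point. All the
conclusions of Theorem \ref{main} follow, which recovers the existence, uniqueness and
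avoidance results of \cite{CLMN} for such fields.

\section{Conclusion}

The theorem of Miot \& Sharples reduces to finding functions $w$ with $Dw$ small in
$L^1(Q)+L^1(0,T;L^\infty)$. The hypotheses near $S$ and at infinity provide such
approximations of the constant $1$, and the $BV$ hypothesis provides such approximations of
a solution away from $S$. By Lemma \ref{lem:osc} these functions are nearly constant along
trajectories. Avoidance, uniqueness for \eqref{TE}, and existence and uniqueness for
\eqref{ODE} all follow from this fact.

\end{document}
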